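\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\V}{\mathcal V^{m,p}}
\newcommand{\hV}{\widehat{\mathcal V}^{m,p}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{\Large Higher-order divergence-free spectral synthesis\\
has threshold $p=d/2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By Hedberg's spectral synthesis theorem, a Sobolev function that vanishes with
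its derivatives outside an open set is a limit of test functions. It has been an
open problem whether this remains true for divergence-free fields on arbitrary
bounded open sets. We prove that, for $1<p<\infty$, it is true in
$W^{m,p}(\R^d)$ for all orders $m\ge2$ if and only if $p>d/2$. In particular it
holds in $H^m$, $m\ge2$, in dimensions two and three, and it fails in $H^3$ in
every higher dimension. In $\R^4$ the counterexample is a solid torus from which
a discrete set of points has been removed.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Let $d\ge2$ and $m\ge1$ be integers and let $1<p<\infty$. Given an open set
$\Omega\subset\R^d$, we denote by $W^{m,p}_0(\Omega)$ the closure of
$C_c^\infty(\Omega)$ in $W^{m,p}(\R^d)$. The constraint $\Div u=0$ can be
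imposed either before or after taking this closure.

\begin{definition}[Divergence-free synthesis]
Set
\begin{align*}
 \V(\Omega)&:=\text{the closure of }
   \{v\in C_c^\infty(\Omega;\R^d):\Div v=0\}\text{ in }W^{m,p},\\
 \hV(\Omega)&:=\{u\in W^{m,p}_0(\Omega;\R^d):\Div u=0\}.
\end{align*}
We say that $\Omega$ \emph{admits divergence-free synthesis in $W^{m,p}$} if the
inclusion $\V(\Omega)\subset\hV(\Omega)$ is an equality.
\end{definition}

The name comes from the following theorem, in which $C_{k,p}$ denotes the Bessel
capacity and derivatives are identified with their quasi-continuous
representatives.

\begin{theorem}[Hedberg \cite{Hedberg}, Hedberg--Wolff \cite{HW}; see
{\cite[Thm.~9.1.3]{AH}}]\label{thm:hedberg}
A function $f\in W^{m,p}(\R^d)$ belongs to $W^{m,p}_0(\Omega)$ if and only if,
for every $0\le i<m$, the derivative $\nabla^if$ vanishes on $\Omega^c$ outside
a set of zero $C_{m-i,p}$-capacity.
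\end{theorem}

Thus $\hV(\Omega)$ consists of all the divergence-free fields that vanish on
$\Omega^c$, and the question is whether Hedberg's approximation can respect the
constraint. It arose in fluid mechanics, for $m=1$, where it decides the
uniqueness of solutions to the Stokes system. Heywood \cite{Heywood} and
Ladyzhenskaya and Solonnikov \cite{LS} found \emph{unbounded} domains for which
the two spaces differ, because a field can carry flux to infinity. For bounded
Lipschitz domains they coincide, for all $m$ and $p$, by the work of
Bogovski\u\i{} \cite{Bogovskii}. The case of a general bounded open set has
remained open; see \cite[\S III.4, \S III.7]{Galdi} and, for the formulation in
$W^{m,p}$, \cite[\S1.1]{DW}. The latter paper also describes the results of Wang
and Yang on domains with the segment property, and of \v Sver\'ak on planar
domains whose complement has finitely many components. The strongest result that
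we know for rough sets is the following.

\begin{theorem}[Del Nin--Wu \cite{DW}]\label{thm:DW}
A bounded domain $\Omega\subset\R^2$ admits divergence-free synthesis in
$W^{m,p}$ in each of the following cases:
\begin{itemize}
\item[(i)] $p>2$ and $\partial\Omega$ has zero area (a somewhat weaker condition
suffices);
\item[(ii)] $p\le2$ and $\Omega^c$ is a finite disjoint union of closed sets,
each of which is connected or Ahlfors regular of dimension less than $2$.
\end{itemize}
\end{theorem}

For $m\ge2$, our first result removes every assumption on the set and is valid
in any dimension.

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $d/2<p<\infty$. Then every open set $\Omega\subset\R^d$ of
finite measure admits divergence-free synthesis in $W^{m,p}$.
\end{theorem}

Our second result shows that the general question has a negative answer. To our
knowledge it provides the first bounded domains for which the two spaces differ.

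\begin{theorem}\label{thm:counter}
Let $1<p\le d/2$ and $3\le m<2\lfloor d/p\rfloor$. Then there are a bounded
connected open set $\Omega\subset\R^d$ and a field $u\in C^\infty(\R^d;\R^d)$
with
\[
 u\in\hV(\Omega)\setminus\V(\Omega).
\]
The set $\Omega$ is obtained from a smooth solid torus by removing a relatively
closed set of dimension at most $d-3$. If $m=3$ and $p>d/3$, the removed set is
discrete.
\end{theorem}

\begin{corollary}
\begin{itemize}
\item[(i)] All bounded open subsets of $\R^d$ admit divergence-free synthesis in
$W^{m,p}$ for all $m\ge2$ if and only if $p>d/2$.
\item[(ii)] If $d\le3$, $m\ge2$ and $\Omega$ is bounded and open, then the
polyharmonic Stokes system
\[
 (-\Delta)^mu+\nabla\pi=0,\qquad \Div u=0,\qquad
 u\in H^m_0(\Omega;\R^d),\quad\pi\in\mathcal D'(\Omega),
\]
forces $u=0$. For $m=3$ and every $d\ge4$, it has a solution $u\ne0$ in some
bounded domain.
\end{itemize}
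\end{corollary}

\begin{proof}
Theorem~\ref{thm:counter} applies with $m=3$ whenever $p\le d/2$, and together
with Theorem~\ref{thm:main} this gives (i). By de Rham's theorem, the solutions
$u$ in (ii) form the orthogonal complement of $\mathcal V^{m,2}(\Omega)$ in
$\widehat{\mathcal V}^{m,2}(\Omega)$ for the scalar product
$\int\nabla^mu\cdot\nabla^mv$. Hence (ii) is the case $p=2$ of the two theorems.
\end{proof}

We do not treat the order $m=1$. When $p\le d/2$, our results also leave
undecided the individual orders $m=2$ and $m\ge2\lfloor d/p\rfloor$.

\medskip
\noindent\textbf{The filling lemma.}
Cutting off a divergence-free field creates a divergence, which has to be
balanced inside $\Omega$. Our starting point is the way in which Arroyo-Rabasa,
Nobili and Violo \cite{ANV} balance such a \emph{load} in their study of $L^1$
concentrations. They split it into dipoles, join the poles by polygonal paths,
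and thicken the segments into fields. None of these steps sees the regularity of
$\partial\Omega$. For an $L^1$ cost one can use almost shortest paths. A Sobolev
cost also penalizes overlapping paths, so we select them from the flux of the
given field. This leads to the following statement, in which
$\delta:=\dist(\cdot,\Omega^c)$.

\begin{lemma}[Filling by closed paths]\label{lem:filling}
Let $\Omega\subset\R^d$ be an open set of finite measure, and let
$u\in\hV(\Omega)$ satisfy
\begin{equation}\label{eq:hardy}
 [u]:=\sum_{k=0}^m\|\delta^{k-m}\nabla^ku\|_{L^p(\Omega)}<\infty .
\end{equation}
Then $u\in\V(\Omega)$.
\end{lemma}

For $p\le d$ Hardy's inequality fails in general, and so does \eqref{eq:hardy}.
The main step towards Theorem~\ref{thm:main} is to show that \eqref{eq:hardy}
can be restored by subtracting the divergence of an antisymmetric potential in
$W^{m+1,p}_0(\Omega)$. The potential is built with a \emph{nonlinear} choice of
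gauge (Lemma~\ref{lem:gauge}). For $p\le d/2$ the flows along different closed
paths can no longer be adjusted independently. In \S\ref{sec:counter} we couple
infinitely many of them so that they cannot be switched off one at a time.

%=====================================================================
\section{Notation}
%=====================================================================

The divergence of a matrix field is taken row by row, so that
$\Div\Div\alpha=0$ when $\alpha$ is antisymmetric. We write $(f)_B$ for the mean
of $f$ on $B$, $\partial_e$ for the derivative along a vector $e$, and $p'$ for
the conjugate exponent. In \S\ref{sec:reduction} and \S\ref{sec:filling} the set
$\Omega$ has finite measure, so $\delta$ is bounded, and $C$ depends only on
$d$, $m$ and $p$.

We fix Whitney balls $B_a=B(z_a,\ell_a)$, $a\in\mathbb N$, with
$\ell_a=\delta(z_a)/10$, such that the balls $\frac12B_a$ cover $\Omega$ and the
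balls $\frac1{10}B_a$ are disjoint. The balls $8B_a\Subset\Omega$ form a locally
finite family in $\Omega$ with bounded overlap. We also fix a partition of unity
$\varphi_a\in C^\infty_c(B_a)$ on $\Omega$ with
$|\nabla^k\varphi_a|\le C\ell_a^{-k}$ for $k\le m+1$. We write $a\sim b$ if
$B_a\cap B_b\neq\emptyset$. In this case $\ell_b\le\frac{11}9\ell_a$ and
$B_b\subset4B_a$, and each $a$ has at most $C$ such neighbours. Finally, $x_a$
is a point of $\Omega^c$ closest to $z_a$. The ball $B_a^*:=20B_a$ contains
$B_b$ and $x_b$ whenever $b\sim a$.

%=====================================================================
\section{Reduction to the filling lemma}\label{sec:reduction}
%=====================================================================

Throughout this section $m\ge2$. If $p>d/2$, a field in $W^{m,p}_0(\Omega)$ is
close, near a point of $\Omega^c$, to a homogeneous polynomial of degree $m-1$.
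This polynomial is almost invariant under the translations that lead to nearby
points of $\Omega^c$. We need a potential with the same approximate invariance.

\medskip
\noindent\textbf{Potentials of polynomials.}
Let $\mathcal P$ be the space of homogeneous polynomial vector fields of degree
$m-1$, and $\mathcal A$ the space of homogeneous polynomial antisymmetric matrix
fields of degree $m$. For a homogeneous polynomial $P$ of degree $N$ we write
$|P|_*$ for the Euclidean norm of the constant tensor $\nabla^NP$. It does not
depend on the choice of orthonormal coordinates.

\begin{lemma}[Choice of gauge]\label{lem:gauge}
There is a Lipschitz map $L:\mathcal P\to\mathcal A$ with $L(0)=0$ such that
\begin{itemize}
\item[(i)] $\Div L(P)=P$ whenever $\Div P=0$;
\item[(ii)] $|\partial_eL(P)|_*\le C|\partial_eP|_*$ for all $P\in\mathcal P$
and $e\in\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
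We use the homotopy formula behind the Poincar\'e lemma, with the radial field
replaced by a linear field $x\mapsto Sx$ that depends on $P$. For a symmetric
matrix $S$ and $W\in\mathcal P$ put
\[
 J_SW:=W\otimes Sx-Sx\otimes W,\qquad
 T_SW:=(Sx\cdot\nabla)W+(\tr S)W-SW .
\]
Both expressions are bilinear in $(S,W)$, and differentiation gives
\begin{equation}\label{eq:cartan}
 \Div J_SW=T_SW-(\Div W)\,Sx,\qquad
 \Div T_SW=(Sx\cdot\nabla+\tr S)\Div W .
\end{equation}

Given $P$, let $D$ be the linear map $e\mapsto\partial_eP$ and let
$R(P):=(D^*D)^{1/2}$, so that $|R(P)e|=|\partial_eP|_*$. The map
$D\mapsto(D^*D)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm
\cite{AY}, and therefore $R$ is Lipschitz. Fix $\eps>0$ and set
$S:=R(P)+\eps I$. We choose orthonormal coordinates in which $S$ is diagonal.
Its eigenvalues are $r_l=|\partial_lP|_*+\eps$, and
\begin{gather*}
 T_S(x^\beta e_i)=\mu_{\beta i}\,x^\beta e_i,\qquad
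 \mu_{\beta i}:=\sum_l\beta_lr_l+\sum_{l\ne i}r_l>0,\\
 J_S(x^\beta e_i)=\sum_{l\ne i}r_l\,x^\beta x_l\,(e_i\otimes e_l-e_l\otimes e_i).
\end{gather*}
Hence $T_S$ is invertible. Since $r_l\le\mu_{\beta i}$ for $l\neq i$, the
operator $J_ST_S^{-1}$ has norm at most $C$.

Write $P=\sum c_{\beta i}x^\beta e_i$. If $\beta_k\ge1$, then
$\beta_kc_{\beta i}$ is a coefficient of $\partial_kP$. Such an index $k$ exists
for every $\beta$, because $|\beta|=m-1\ge1$. Consequently
\begin{equation}\label{eq:coeff}
 |c_{\beta i}|\le Cr_k\quad\text{if }\beta_k\ge1,\qquad\text{and}\qquad
 |c_{\beta i}|\le C\mu_{\beta i}\quad\text{for all }\beta,i .
\end{equation}
Thus $W:=T_S^{-1}P$ satisfies $|W|_*\le C$, uniformly in $P$ and $\eps$. We
define
\[
 L_\eps(P):=J_SW=\sum_{\beta,i}\sum_{l\neq i}
 \frac{c_{\beta i}\,r_l}{\mu_{\beta i}}\;x^\beta x_l\,
 (e_i\otimes e_l-e_l\otimes e_i).
\]
If $P'$ is another polynomial, with corresponding $S'$ and $W'$, then
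\[
 L_\eps(P)-L_\eps(P')=J_ST_S^{-1}\bigl(P-P'+T_{S'-S}W'\bigr)+J_{S-S'}W' .
\]
So $L_\eps$ is Lipschitz uniformly in $\eps$, and $L_\eps(0)=0$.

The operator $Sx\cdot\nabla+\tr S$ is injective on polynomials. If $\Div P=0$,
then \eqref{eq:cartan} gives first $\Div W=0$ and then $\Div L_\eps(P)=P$.

Finally, the monomial $x^\beta x_l$ depends on $x_k$ only if $\beta_k\ge1$ or
$l=k$. In both cases \eqref{eq:coeff} bounds its coefficient
$c_{\beta i}r_l/\mu_{\beta i}$ by $Cr_k$. Hence
$|\partial_kL_\eps(P)|_*\le Cr_k$ for each $k$, and
\[
 |\partial_eL_\eps(P)|_*\le C|Se|\le C\bigl(|\partial_eP|_*+\eps|e|\bigr)
 \qquad\text{for all }e\in\R^d.
\]
By the Arzel\`a--Ascoli theorem, $L_\eps$ converges locally uniformly along a
sequence $\eps\to0$. The limit has the required properties.
\end{proof}

\begin{lemma}[Modification lemma]\label{lem:modification}
Let $m\ge2$, $p>d/2$ and $u\in\hV(\Omega)$. Then there is an antisymmetric
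matrix field $\alpha\in W^{m+1,p}_0(\Omega)$ with
\[
 \|\nabla^{m+1}\alpha\|_{L^p}+[u-\Div\alpha]\le C\|\nabla^mu\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The first two steps apply to any $v\in W^{m,p}_0(\Omega;\R^d)$, divergence-free
or not. Fix $q\in(d/2,p)$, depending only on $d$ and $p$, and set
\[
 \lambda:=\bigl(M|\nabla^mv|^q\bigr)^{1/q},\qquad
 \lambda_a:=\bigl((|\nabla^mv|^q)_{B_a^*}\bigr)^{1/q},
\]
where $M$ is the uncentred maximal operator. Then $\lambda_a\le\lambda$ on
$B_a$, $|\nabla^mv|\le\lambda$ almost everywhere, and
$\|\lambda\|_{L^p}\le C\|\nabla^mv\|_{L^p}$.

\emph{Step 1: Local polynomials.}
Define $P_a\in\mathcal P$ by $\nabla^{m-1}P_a=(\nabla^{m-1}v)_{B_a}$. We claim
that, for $b\sim a$ and $0\le k\le m$,
\begin{gather}
 |P_a-P_b|_*\le C\ell_a\lambda_a,\qquad
 |\partial_{x_b-x_a}P_a|_*\le C\ell_a^2\lambda_a,\label{eq:neighbours}\\
 \bigl\|\nabla^k\bigl(v-P_a(\cdot-x_a)\bigr)\bigr\|_{L^p(B_a)}
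 \le C\ell_a^{m-k}\|\lambda\|_{L^p(B_a)}.\label{eq:taylor}
\end{gather}
The first inequality in \eqref{eq:neighbours} follows from Poincar\'e's
inequality on $B_a^*$. The case $k=m-1$ of \eqref{eq:taylor} is Poincar\'e's
inequality on $B_a$, and the case $k=m$ is immediate.

Since $p>d/2$, convergence in $W^{m,p}$ implies uniform convergence of the
derivatives of order at most $m-2$. These derivatives of $v$ are therefore
continuous and vanish at \emph{every} point of $\Omega^c$. Put
$U:=\nabla^{m-2}(v-P_a(\cdot-x_a))$. Then $U(x_a)=0$, $(\nabla U)_{B_a}=0$ and
$\nabla^2U=\nabla^mv$. Poincar\'e's inequality and the embedding
$W^{2,q}\subset C^0$, rescaled to $B_a^*$, give
\[
 \sup_{B_a^*}|U|\le C\ell_a^2\lambda_a .
\]
At the point $x_b$ we have $U(x_b)=-\nabla^{m-2}\partial_{x_b-x_a}P_a$, which
proves the second inequality in \eqref{eq:neighbours}. All derivatives of
$v-P_a(\cdot-x_a)$ of order at most $m-2$ vanish at $x_a$. Integrating the bound
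for $U$ along segments issuing from $x_a$ yields \eqref{eq:taylor} for
$k\le m-2$.

\emph{Step 2: Gluing the potentials.}
As in Whitney's extension theorem, set
\[
 Q_a:=L(P_a)(\cdot-x_a),\qquad \alpha_v:=\sum_a\varphi_aQ_a .
\]
For $b\sim a$ and $x\in B_a$ we write
\[
 Q_a(x)-Q_b(x)=\bigl[L(P_a)(x-x_a)-L(P_a)(x-x_b)\bigr]
 +\bigl(L(P_a)-L(P_b)\bigr)(x-x_b).
\]
The bracket is at most $C\ell_a^{m-1}|\partial_{x_b-x_a}L(P_a)|_*$, and the last
term is at most $C\ell_a^m|P_a-P_b|_*$. By Lemma~\ref{lem:gauge}(ii) and
\eqref{eq:neighbours}, both are bounded by $C\ell_a^{m+1}\lambda_a$. As
$Q_a-Q_b$ is a polynomial of degree at most $m$, its $k$-th derivatives are
bounded on $B_a$ by $C\ell_a^{m+1-k}\lambda_a$. From
$\alpha_v-Q_a=\sum_{b\sim a}\varphi_b(Q_b-Q_a)$ on $B_a$ we obtain
\begin{equation}\label{eq:glue}
 |\nabla^k(\alpha_v-Q_a)|\le C\ell_a^{m+1-k}\lambda_a
 \quad\text{on }B_a,\qquad 0\le k\le m+1 .
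\end{equation}
In particular
$\|\nabla^{m+1}\alpha_v\|_{L^p(\Omega)}\le C\|\nabla^mv\|_{L^p}$.

\emph{Step 3: Conclusion.}
Choose $v_i\in C_c^\infty(\Omega;\R^d)$ with $v_i\to u$ in $W^{m,p}$. For each
$v_i$ only finitely many $P_a$ are non-zero, so
$\alpha_{v_i}\in C^\infty_c(\Omega)$. By Step~2 and Friedrichs' inequality, the
sequence $(\alpha_{v_i})_i$ is bounded in $W_0^{m+1,p}(\Omega)$. Since $L$ is
continuous, it converges pointwise to $\alpha:=\alpha_u$. Hence
$\alpha\in W^{m+1,p}_0(\Omega)$, by weak compactness.

For $v=u$, the polynomial $\Div P_a$ is homogeneous of degree $m-2$ and
$\nabla^{m-2}\Div P_a=(\nabla^{m-2}\Div u)_{B_a}=0$. Thus $\Div P_a=0$, and
Lemma~\ref{lem:gauge}(i) gives
\[
 u-\Div\alpha=\bigl(u-P_a(\cdot-x_a)\bigr)-\Div(\alpha-Q_a)
 \qquad\text{on }B_a .
\]
We apply \eqref{eq:taylor} and \eqref{eq:glue} and sum the $p$-th powers over
$a$. This gives $[u-\Div\alpha]\le C\|\lambda\|_{L^p}$.
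\end{proof}

Granting the filling lemma, we can now prove the positive result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in\hV(\Omega)$ and let $\alpha$ be given by
Lemma~\ref{lem:modification}. It is a limit in $W^{m+1,p}$ of antisymmetric test
fields, whose divergences are divergence-free test fields. Hence
$\Div\alpha\in\V(\Omega)$. The remainder $u-\Div\alpha$ lies in $\hV(\Omega)$
and satisfies \eqref{eq:hardy}, so it belongs to $\V(\Omega)$ by
Lemma~\ref{lem:filling}.
\end{proof}

%=====================================================================
\section{Filling by closed paths}\label{sec:filling}
%=====================================================================

In this section we prove Lemma~\ref{lem:filling}. We fix $u$ as in that lemma
and set
\[
 E_a:=\sum_{k=0}^m\ell_a^{k-m}\|\nabla^ku\|_{L^p(B_a)},
 \qquad\text{so that}\qquad \sum_aE_a^p\le C[u]^p<\infty .
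\]
Localizing the divergence equation to a Whitney cover is a standard device; see
for instance \cite{DMRT}.

\subsection{Truncation}

The truncated field $\varphi_au$ has the load $u\cdot\nabla\varphi_a$. We share
it among the neighbours of $a$ by setting
\[
 f_{ab}:=u\cdot(\varphi_a\nabla\varphi_b-\varphi_b\nabla\varphi_a),\qquad
 F_{ab}:=\int f_{ab}\,dx .
\]
The number $F_{ab}$ represents the flux of $u$ from $B_a$ to $B_b$, and it
vanishes unless $a\sim b$. We have $\sum_bf_{ab}=-u\cdot\nabla\varphi_a$. Since
$\Div u=0$, it follows that
\begin{equation}\label{eq:circ}
 F_{ab}=-F_{ba},\qquad \sum_bF_{ab}=0,\qquad
 \sum_{a,b}|F_{ab}|\le C\int_\Omega\frac{|u|}{\delta}\,dx<\infty .
\end{equation}
The last integral is finite because $\delta^{-m}u\in L^p(\Omega)$ and
$\delta^{m-1}\in L^{p'}(\Omega)$. H\"older's inequality and the Leibniz rule
also give
\begin{equation}\label{eq:flux}
 |F_{ab}|\le C\ell_a^{m-1+d/p'}\min\{E_a,E_b\},\qquad
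 \|\nabla^{m-1}f_{ab}\|_{L^p}\le C\min\{E_a,E_b\}.
\end{equation}

\subsection{Closing the dipoles}

The next statement takes the place of the Arens--Eells decomposition used in
\cite{ANV}. It is a known discrete counterpart of Smirnov's theorem
\cite{Smirnov} (see \cite{AG}), and we include its short proof.

\begin{proposition}\label{prop:cycles}
There are finitely supported antisymmetric families $(F^N_{ab})_{a,b}$,
$N\in\mathbb N$, such that for all $a$ and $b$
\[
 \sum_cF^N_{ac}=0,\qquad |F^N_{ab}|\le|F_{ab}|,\qquad
 F^N_{ab}\to F_{ab}\quad\text{as }N\to\infty .
\]
\end{proposition}

\begin{proof}
Draw an edge of weight $F_{ab}$ from $a$ to $b$ whenever $F_{ab}>0$, and
enumerate the simple directed cycles of this graph. At the $N$-th step, subtract
from the weight of every edge of the $N$-th cycle the smallest of their current
weights. If the list of cycles is exhausted, do nothing. Let $F^N$ be the total
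amount subtracted in the first $N$ steps, extended antisymmetrically. Only the
convergence to $F$ needs a proof.

The monotone limit $G:=\lim_N(F-F^N)$ is summable and antisymmetric, and
$\sum_bG_{ab}=0$ because each vertex has finitely many neighbours. By
construction, the edges with $G_{ab}>0$ contain no directed cycle. Suppose that
$G_{a_0b_0}>0$. Let $Z$ be the set of vertices that can be reached from $b_0$
along such edges, $b_0$ included. Then $a_0\notin Z$, and $G_{ab}\le0$ whenever
$a\in Z$ and $b\notin Z$. By absolute summability and antisymmetry,
\[
 0=\sum_{a\in Z}\sum_bG_{ab}=\sum_{a\in Z}\sum_{b\notin Z}G_{ab}
 \le G_{b_0a_0}<0 .
\]
This contradiction shows that $G=0$.
\end{proof}

\subsection{Thickening the segments}

Fix $\rho\in C_c^\infty(B(0,1))$ with integral one, and let
$\rho_a:=\ell_a^{-d}\rho((\cdot-z_a)/\ell_a)$. Following \cite{ANV}, we thicken
the segment from $z_a$ to $z_b$ by averaging over nearby paths. We spread out
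its endpoints as well, since we need a smooth field. For $a\sim b$ put
$z(s):=(1-s)z_a+sz_b$, $\ell(s):=(1-s)\ell_a+s\ell_b$ and
\[
 \sigma_{ab}(x):=\int_0^1
 \Bigl(z'(s)+\ell'(s)\frac{x-z(s)}{\ell(s)}\Bigr)\,
 \rho\Bigl(\frac{x-z(s)}{\ell(s)}\Bigr)\frac{ds}{\ell(s)^d}.
\]
The divergence of the integrand is
$-\partial_s[\ell(s)^{-d}\rho((x-z(s))/\ell(s))]$. Hence
$\sigma_{ab}=-\sigma_{ba}\in C_c^\infty(4B_a;\R^d)$ satisfies
\begin{equation}\label{eq:sigma}
 \Div\sigma_{ab}=\rho_a-\rho_b,\qquad
 |\nabla^m\sigma_{ab}|\le C\ell_a^{1-d-m},\qquad
 \|F_{ab}\nabla^m\sigma_{ab}\|_{L^p}\le CE_a,
\end{equation}
where the last bound uses \eqref{eq:flux}.

\begin{proof}[Proof of Lemma~\ref{lem:filling}]
We use Bogovski\u\i's theorem on a ball $B$ \cite{Bogovskii},
\cite[\S III.3]{Galdi}: every $f\in W^{m-1,p}_0(B)$ with zero integral is the
divergence of some $w\in W^{m,p}_0(B;\R^d)$ with
$\|\nabla^mw\|_{L^p}\le C\|\nabla^{m-1}f\|_{L^p}$. For $a\sim b$ with $a<b$, we
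apply it on $4B_a$ and use \eqref{eq:flux} to find $w_{ab}$ with
\[
 \Div w_{ab}=f_{ab}-\tfrac12F_{ab}(\rho_a+\rho_b),\qquad
 \|\nabla^mw_{ab}\|_{L^p}\le C\min\{E_a,E_b\}.
\]
Setting $w_{ba}:=-w_{ab}$ and $w_{aa}:=0$, these relations hold for all
$a\sim b$. The repaired truncation
\[
 u_a:=\varphi_au+\sum_{b\sim a}\bigl(w_{ab}-\tfrac12F_{ab}\sigma_{ab}\bigr)
\]
is supported in $8B_a$, satisfies $\|\nabla^mu_a\|_{L^p}\le CE_a$, and has
\[
 \Div u_a=u\cdot\nabla\varphi_a+\sum_bf_{ab}-\rho_a\sum_bF_{ab}=0 .
\]
By mollification, $u_a\in\V(\Omega)$. The balls $8B_a$ have bounded radii and
bounded overlap, so $\sum_au_a$ converges in $W^{m,p}$ to an element of
$\V(\Omega)$. The fields $w_{ab}$ cancel in this sum, and therefore
\[
 u=\sum_au_a+\frac12\sum_a\sum_{b\sim a}F_{ab}\sigma_{ab}.
\]

It remains to approximate the double sum. With $F^N$ as in
Proposition~\ref{prop:cycles}, the field $\frac12\sum_{a,b}F^N_{ab}\sigma_{ab}$
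belongs to $C_c^\infty(\Omega;\R^d)$, and its divergence is
$\sum_a\rho_a\sum_bF^N_{ab}=0$. By bounded overlap,
\[
 \Bigl\|\nabla^m\sum_{a,b}(F_{ab}-F^N_{ab})\sigma_{ab}\Bigr\|_{L^p}^p
 \le C\sum_a\sum_{b\sim a}|F_{ab}-F^N_{ab}|^p\,\|\nabla^m\sigma_{ab}\|_{L^p}^p .
\]
Each term on the right tends to zero and is at most $CE_a^p$, by
\eqref{eq:sigma}. Dominated convergence and Friedrichs' inequality complete the
proof.
\end{proof}

%=====================================================================
\section{What changes for $p\le d/2$}\label{sec:counter}
%=====================================================================

We now prove Theorem~\ref{thm:counter}. Put $j:=\lfloor(m-1)/2\rfloor$, so that
$m-j=\lfloor m/2\rfloor+1$. The assumptions give
\begin{equation}\label{eq:j}
 j\ge1,\qquad 2j+1\le m,\qquad (m-j)p\le d ,
\end{equation}
and in particular $d\ge3$. We say that $v$ \emph{vanishes to order $j$} on a
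hypersurface if the traces of $v,\nabla v,\dots,\nabla^{j-1}v$ on it are zero.
We abbreviate $\|v\|:=\|v\|_{W^{m,p}}$.

The plan is as follows. By \eqref{eq:j}, a sufficiently fine sieve acts as a
wall on which fields vanish to order $j$, while higher derivatives remain free.
In a very flat channel with such walls, the flux is determined by the $2j$-th
derivative of the surrounding field. Since the flux is constant along the
channel, the channel ties together the values of this derivative at two distant
places. We build an infinite chain of such ties that runs into the boundary.

\subsection{Sieves}

Let $\nu\ge0$ be the smallest integer with $d-\nu<(m-j+1)p$. By \eqref{eq:j} and
because $p>1$,
\begin{equation}\label{eq:nu}
 (m-j)p\le d-\nu<(m-j+1)p .
\end{equation}
Notice that $\nu\le d-3$, and that $\nu=0$ when $m=3$ and $p>d/3$.

\begin{lemma}\label{lem:sieve}
Let $\Sigma\subset\R^d$ be a compact smooth hypersurface. There is an increasing
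sequence of sets $K^N\subset\Sigma$, each a finite union of smoothly embedded
closed $\nu$-dimensional cubes (points, if $\nu=0$), such that:
\begin{itemize}
\item[(i)] $C_{m-i,p}(K^N)=0$ for $j\le i<m$;
\item[(ii)] if $v_N\in C_c^\infty(\R^d\setminus K^N)$ and a subsequence of
$(v_N)_N$ converges weakly in $W^{m,p}$ to $v$, then $v$ vanishes to order $j$
on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose finitely many smooth charts $\Phi$, defined near $[-1,1]^d$ and mapping
$\{x_d=0\}$ into $\Sigma$, such that the sets $\Phi((-1,1)^{d-1}\times\{0\})$
cover $\Sigma$. Let $(\xi_k)_k$ be dense in $(-1,1)^{d-\nu-1}\times\{0\}$. We
define $K^N$ as the union of the sets $\Phi([-1,1]^\nu\times\{\xi_k\})$ over all
charts and all $k\le N$.

If $kp\le d$, sets of finite $\mathcal H^{d-kp}$-measure have zero
$C_{k,p}$-capacity \cite[Thm.~2.6.16]{Ziemer}. Hence (i) follows from the first
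inequality in \eqref{eq:nu}.

For $i<j$ the second inequality gives $(m-i)p>d-\nu$. We apply the Sobolev
embedding in the last $d-\nu$ variables and integrate in the first $\nu$. This
shows that, for $w\in W^{m-i,p}((-1,1)^d)$, the restriction
$w(\cdot,\xi)\in L^p((-1,1)^\nu)$ is a bounded linear function of $w$ and a
continuous function of $\xi$. For $w=(\nabla^iv)\circ\Phi$ it vanishes at every
$\xi_k$, by weak convergence. It therefore vanishes on all of
$(-1,1)^{d-\nu-1}\times\{0\}$, which is (ii).
\end{proof}

\subsection{Plates}

We use coordinates $(\theta,y,t)\in\mathbb T\times\R\times\R^{d-2}$, where
$\mathbb T:=\R/2\pi\mathbb Z$. Let $\Omega_0:=\mathbb T\times\omega$, where
$\omega\subset\{y>0\}$ is a smooth bounded convex open set containing
$(0,2)\times(-1,2)^{d-2}$. The map
\[
 (\theta,y,t)\mapsto\bigl(\sqrt{2+2y}\,\cos\theta,\ \sqrt{2+2y}\,\sin\theta,\ t\bigr)
\]
embeds a neighbourhood of $\overline{\Omega_0}$ into $\R^d$ and preserves
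volume. Pushing fields forward by it preserves the condition $\Div v=0$ and
changes Sobolev norms by bounded factors. We may therefore work in these
coordinates. We write $v^\theta$ for the first component of $v$, and
\[
 \nabla^\perp\psi:=(\partial_y\psi,-\partial_\theta\psi,0),\qquad
 \Psi(b,Y):=\int_0^Y(s^2-b)^j\,ds .
\]
Every field of the form $\nabla^\perp\psi$ is divergence-free.

Let $D:=(0,1)^{d-2}$. For $n\ge0$ set $y_n:=2^{-n}$ and
$I_n:=\{|\theta-n\pi|\le1\}\subset\mathbb T$. There are two such arcs, according
to the parity of $n$, and they are disjoint. Let
$I_n':=\{|\theta-n\pi|\le\frac12\}$. Choose smooth functions
$g_n=g_n(\theta)\ge0$ and $\chi_n=\chi_n(y,t)$ as follows:
\begin{itemize}
\item $g_n$ is supported in the interior of $I_n$ and equals a constant $c_n>0$
on $I_n'$;
\item $\chi_n$ has compact support in $\{|y-y_n|<y_n/4\}\times(-1,2)^{d-2}$ and
equals $1$ near $\{y_n\}\times\overline D$.
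\end{itemize}
The stream function of the $n$-th \emph{plate} is
\[
 \Theta_n:=\chi_n\,\Psi\bigl(0,\,g_n(\theta)(y-y_n)\bigr)\in C_c^\infty(\Omega_0).
\]
After multiplying $g_n$ by a small constant we may assume that
$\|\Theta_n\|_{C^{m+1+n}}\le2^{-n}$.

For $v\in W^{m,p}_0(\Omega_0;\R^d)$ define
\[
 U_nv(t):=\frac1{(2j)!\,c_n^{2j+1}}\int_{I_n'}
 \partial_y^{2j}v^\theta(\theta,y_n,t)\,d\theta,\qquad
 \Lambda_n(v):=\int_DU_nv\,dt .
\]
Since $2j+1\le m$ and $p>1$, the compactness of the trace operator on $W^{1,p}$
shows that $U_n$ is a compact operator into $L^p(D)$. The normalization is such
that
\begin{equation}\label{eq:dual}
 \Lambda_n(\nabla^\perp\Theta_n)=1,\qquad
 \Lambda_n(\nabla^\perp\Theta_l)=0\quad\text{for }l\neq n .
\end{equation}

\subsection{Channels}

For each $n\ge1$ we connect the plates $n-1$ and $n$ by a bundle of closed
channels. Choose a smooth $\gamma_n:\mathbb T\to[y_n,y_{n-1}]$ that equals $y_l$
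on $I_l$ for $l\in\{n-1,n\}$. Consider the slab
\[
 S_n:=\{|y-\gamma_n(\theta)|\le\eps_n,\ t\in\overline D\},
\]
where $\eps_n\in(0,y_n/8)$ is so small that
\begin{equation}\label{eq:slab}
 \Theta_{n-1}+\Theta_n=\Psi\bigl(0,(g_{n-1}+g_n)(y-\gamma_n)\bigr)
 \qquad\text{on }S_n .
\end{equation}
Comparing the ranges of $y$, we see that all other $\Theta_l$ vanish on $S_n$,
and that $S_n\cap S_l=\emptyset$ for $|n-l|\ge2$. We first choose the positions
of the channels in the variable $t$.

\begin{lemma}\label{lem:positions}
There are radii $\tau_n\in(0,\eps_n/2)$ and finite sets $\{t_{n,i}\}_i\subset D$,
$n\ge1$, with the following properties. For each $n$, the closed balls
$\overline B(t_{n,i},2\tau_n)$ are disjoint and contained in $D$. Their union
$Z_n$ does not meet $Z_{n-1}$, where $Z_0:=\emptyset$. The probability density
$\mu_n$ proportional to $\sum_i(\tau_n^2-|t-t_{n,i}|^2)_+^{j+1/2}$ satisfies
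\begin{equation}\label{eq:sample}
 \Bigl|\int_D\mu_n\,U_lv\,dt-\Lambda_l(v)\Bigr|\le2^{-n-4}\|v\|
 \qquad\text{for all }v\text{ and }l\in\{n-1,n\}.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction, with the additional requirement that the normalized
indicator function $\bar\mu_n$ of $D\setminus Z_{n-1}$ satisfies
\eqref{eq:sample} with $2^{-n-5}$ on the right. This holds for $n=1$. By
H\"older's inequality, it holds for $n+1$ as soon as $Z_n$ has sufficiently
small measure.

Fix $\vartheta\in(0,1/4)$ so that the measure $(4\vartheta)^{d-2}$ is
sufficiently small in this sense. Divide $\overline D$ into closed cubes of side
$1/N$. Let the $t_{n,i}$ be the centres of those cubes that do not meet
$Z_{n-1}$, and let $\tau_n:=\vartheta/N$. Then $Z_n$ has measure at most
$(4\vartheta)^{d-2}$. As $N\to\infty$, the corresponding densities stay bounded
in $L^\infty(D)$ and converge weakly-$*$ to $\bar\mu_n$. This convergence is
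uniform on compact subsets of $L^p(D)$. Since $U_{n-1}$ and $U_n$ are compact,
\eqref{eq:sample} holds for large $N$.
\end{proof}

The thickness of the channels is governed by a parameter $\eta_n>0$, to be fixed
below. For $t\in\overline B(t_{n,i},2\tau_n)$ set
\begin{gather*}
 b_n(t):=\eta_n^2\bigl(\tau_n^2-|t-t_{n,i}|^2\bigr),\qquad
 Y_n(\theta,y):=\bigl(\eta_n+g_{n-1}(\theta)+g_n(\theta)\bigr)
 \bigl(y-\gamma_n(\theta)\bigr),\\
 \Psi_n:=\Psi(b_n,Y_n),\qquad
 H_n:=\{t\in Z_n,\ Y_n^2<b_n\},\qquad \Sigma_n:=\partial H_n .
\end{gather*}
The set $H_n$ is a finite union of solid tori with ellipsoidal cross-sections,
and $\Sigma_n$ is a compact smooth hypersurface. Since $b_n$ depends only on
$t$,
\begin{equation}\label{eq:vanish}
 \nabla^\perp\Psi_n=(Y_n^2-b_n)^j\,\nabla^\perp Y_n
 \quad\text{vanishes to order $j$ on }\Sigma_n .
\end{equation}

For every value of $\eta_n$, the set $\overline{H_n}$ is contained in
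$\{|y-\gamma_n|\le\tau_n,\ \min_i|t-t_{n,i}|\le\tau_n\}$. Fix a smooth function
$\kappa_n$, independent of $\eta_n$, that equals $1$ near the latter set and is
supported in the interior of $S_n\cap\{t\in Z_n\}$. The supports of the
$\kappa_n$ are pairwise disjoint. Define
\[
 R_n:=\kappa_n\,(\Psi_n-\Theta_{n-1}-\Theta_n),\qquad R_0:=0 .
\]
By \eqref{eq:slab}, $R_n\to0$ in $C^\infty$ as $\eta_n\to0$. For small $\eta_n$
we thus have
\begin{equation}\label{eq:small}
 \|R_n\|_{C^{m+1+n}}\le2^{-n},\qquad
 |\Lambda_l(\nabla^\perp R_n)|\le\tfrac14\quad\text{for }l\in\{n-1,n\},
\end{equation}
while $\Lambda_l(\nabla^\perp R_n)=0$ for all other $l$. The channels therefore
cost arbitrarily little. The next lemma shows that they still couple the two
plates.

\begin{lemma}[Coupling]\label{lem:coupling}
If $\eta_n$ is small enough, there is a compact set $K_n\subset\Sigma_n$, equal
to one of the sets of Lemma~\ref{lem:sieve}, such that
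\begin{equation}\label{eq:coupling}
 |\Lambda_{n-1}(v)-\Lambda_n(v)|\le2^{-n}\|v\|
\end{equation}
for every divergence-free $v\in C_c^\infty(\Omega_0\setminus K_n;\R^d)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Exact walls.}
Let $v\in W^{m,p}_0(\Omega_0;\R^d)$ be divergence-free and vanish to order $j$
on $\Sigma_n$. Then $v\mathbf 1_{H_n}$ is divergence-free. Testing with
functions of $\theta$ shows that the flux
$\int v^\theta\mathbf 1_{H_n}\,dy\,dt$ equals a constant $\mathcal F$ for almost
every $\theta$.

Let $l\in\{n-1,n\}$. For $\theta\in I_l'$ the cross-section of $H_n$ is
\[
 \{t\in Z_n,\ |y-y_l|<h(t)\},\qquad
 h(t):=\frac{b_n(t)_+^{1/2}}{\eta_n+c_l}\le\frac{\eta_n\tau_n}{c_l}.
\]
For almost every $(\theta,t)$ with $h=h(t)>0$, the function
$f(y):=v^\theta(\theta,y_l+y,t)$ belongs to
$W^{2j+1,p}(\R)\subset C^{2j}(\R)$ and has zeros of multiplicity $j$ at $\pm h$.
The remainder formula of Hermite interpolation gives, for $|y|<h$,
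\[
 f(y)=\frac{f^{(2j)}(\xi_y)}{(2j)!}\,(y^2-h^2)^j\qquad\text{with }|\xi_y|\le h .
\]
Moreover $|f^{(2j)}(\xi_y)-f^{(2j)}(0)|\le h^{1/p'}\|f^{(2j+1)}\|_{L^p}$. With
$A:=\int_{-1}^1(s^2-1)^j\,ds\neq0$ we obtain
\[
 \Bigl|\frac1A\int_{-h}^hf\,dy-h^{2j+1}\frac{f^{(2j)}(0)}{(2j)!}\Bigr|
 \le h^{2j+1+1/p'}\|f^{(2j+1)}\|_{L^p}.
\]

Now $h^{2j+1}=M_n(\eta_n+c_l)^{-2j-1}\mu_n$, where the number
$M_n:=\int_{Z_n}(b_n)_+^{j+1/2}\,dt$ does not depend on $l$. We integrate over
$t$ and over the arc $I_l'$, which has length one, and divide by $M_n$:
\[
 \Bigl|\frac{\mathcal F}{AM_n}-\Bigl(\frac{c_l}{\eta_n+c_l}\Bigr)^{2j+1}
 \int_D\mu_n\,U_lv\,dt\Bigr|\le C_n\,\eta_n^{1/p'}\|v\| .
\]
Here $C_n$ and $\mu_n$ are independent of $\eta_n$ and $v$. For small $\eta_n$,
the integral $\int_D\mu_nU_lv\,dt$ is therefore within $2^{-n-4}\|v\|$ of
$\mathcal F/(AM_n)$, for both values of $l$. Together with \eqref{eq:sample}
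this yields
\begin{equation}\label{eq:exact}
 |\Lambda_{n-1}(v)-\Lambda_n(v)|\le2^{-n-2}\|v\| .
\end{equation}

\emph{Step 2: From walls to sieves.}
Fix such an $\eta_n$, and let $K^N$ be given by Lemma~\ref{lem:sieve} for
$\Sigma_n$. If none of these sets satisfied the conclusion, there would be
divergence-free fields $v_N\in C_c^\infty(\Omega_0\setminus K^N;\R^d)$ with
$\|v_N\|=1$ and $|\Lambda_{n-1}(v_N)-\Lambda_n(v_N)|>2^{-n}$. A weak limit $v$
of a subsequence is divergence-free and vanishes to order $j$ on $\Sigma_n$. It
satisfies $\|v\|\le1$ and $|\Lambda_{n-1}(v)-\Lambda_n(v)|\ge2^{-n}$, which
contradicts \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose each $\eta_n$ so small that \eqref{eq:small} and
Lemma~\ref{lem:coupling} hold, and set
\[
 \Omega:=\Omega_0\setminus\bigcup_{n\ge1}K_n,\qquad
 u:=\nabla^\perp\sum_{n\ge0}(\Theta_n+R_n).
\]
Every compact subset of $\Omega_0$ meets only finitely many $K_n$, so $\Omega$
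is open. It is connected, because the removed set has dimension $\nu\le d-3$.
That set is discrete if $\nu=0$. The series converges in every $C^k$, so $u$ is
smooth and divergence-free.

\emph{Step 1: $u\in\hV(\Omega)$.}
Let $\zeta_0+\zeta_1=1$ be a smooth partition of unity on $\mathbb T$ with
$\zeta_0=1$ on $I_0$ and $\zeta_1=1$ on $I_1$. Define $\zeta_n$ by the parity of
$n$, and put
\[
 u_n:=\zeta_n(\theta)\,\nabla^\perp(\Theta_n+R_n+R_{n+1})
 \in C_c^\infty(\Omega_0;\R^d).
\]
We have $\zeta_n\nabla^\perp\Theta_n=\nabla^\perp\Theta_n$ and
$\zeta_{n-1}+\zeta_n=1$, so $u=\sum_nu_n$ in $C^m$.

Near $\Sigma_l$ we have $\kappa_l=1$, and all other $\kappa_k$ vanish. Since
also $\zeta_n\nabla^\perp\Theta_{n\pm1}=0$, it follows that
$u_n=\zeta_n\nabla^\perp\Psi_l$ near $\Sigma_l$ if $l\in\{n,n+1\}$. For all
other $l$ we have $u_n=0$ near $\Sigma_l$. By \eqref{eq:vanish}, the derivatives
of $u_n$ of order $i<j$ vanish everywhere on $\Omega^c$. By
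Lemma~\ref{lem:sieve}(i), those of order $j\le i<m$ vanish on $\Omega^c$ outside
a set of zero $C_{m-i,p}$-capacity. Theorem~\ref{thm:hedberg} gives
$u_n\in W^{m,p}_0(\Omega;\R^d)$, and hence $u\in\hV(\Omega)$.

\emph{Step 2: $u\notin\V(\Omega)$.}
Let $v\in C^\infty_c(\Omega;\R^d)$ be divergence-free. It vanishes near
$\{y=0\}$, so $\Lambda_l(v)=0$ for all large $l$. Summing \eqref{eq:coupling}
over the indices larger than $n$, we obtain
\[
 |\Lambda_n(v)|\le2^{-n}\|v\|\qquad\text{for every }n\ge0 .
\]
Each $\Lambda_n$ is continuous, so the same inequality holds for all
$v\in\V(\Omega)$. On the other hand, \eqref{eq:dual} and \eqref{eq:small} give
$\Lambda_n(u)\ge\frac12$ for every $n$. Therefore $u\notin\V(\Omega)$.
\end{proof}

\begingroup\footnotesize
\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, 1996.

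\bibitem{AG} D.~J. Allcock and S.~M. Gersten,
A homological characterization of hyperbolic groups,
\emph{Invent. Math.} 135 (1999), 723--742.

\bibitem{AY} H.~Araki and S.~Yamagami,
An inequality for Hilbert--Schmidt norm,
\emph{Comm. Math. Phys.} 81 (1981), 89--96.

\bibitem{ANV} A.~Arroyo-Rabasa, F.~Nobili and I.~Y. Violo,
Divergence-free concentrations come from vanishing sequences,
arXiv:2609.24767 (2026).

\bibitem{Bogovskii} M.~E. Bogovski\u\i,
Solution of the first boundary value problem for the equation of continuity of
an incompressible medium,
\emph{Dokl. Akad. Nauk SSSR} 248 (1979), 1037--1040.

\bibitem{DW} G.~Del Nin and B.~Wu,
Approximation of divergence-free vector fields vanishing on rough planar sets,
arXiv:2409.09880 (2024).

\bibitem{DMRT} R.~Dur\'an, M.-A. Muschietti, E.~Russ and P.~Tchamitchian,
Divergence operator and Poincar\'e inequalities on arbitrary bounded domains,
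\emph{Complex Var. Elliptic Equ.} 55 (2010), 795--816.

\bibitem{Galdi} G.~P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Hedberg} L.~I. Hedberg,
Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the
Dirichlet problem, \emph{Acta Math.} 147 (1981), 237--264.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff,
Thin sets in nonlinear potential theory,
\emph{Ann. Inst. Fourier} 33 (1983), 161--187.

\bibitem{Heywood} J.~G. Heywood,
On uniqueness questions in the theory of viscous flow,
\emph{Acta Math.} 136 (1976), 61--102.

\bibitem{LS} O.~A. Ladyzhenskaya and V.~A. Solonnikov,
Some problems of vector analysis and generalized formulations of boundary value
problems for the Navier--Stokes equations,
\emph{Zap. Nauchn. Sem. LOMI} 59 (1976), 81--116.

\bibitem{Smirnov} S.~K. Smirnov,
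Decomposition of solenoidal vector charges into elementary solenoids and the
structure of normal one-dimensional currents,
\emph{St. Petersburg Math. J.} 5 (1994), 841--867.

\bibitem{Ziemer} W.~P. Ziemer,
\emph{Weakly Differentiable Functions}, Springer, 1989.

\end{thebibliography}
\endgroup

\end{document}
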